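\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\allowdisplaybreaks

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{note}[theorem]{Note}
\renewcommand{\labelenumi}{\textup{(\roman{enumi})}}

\newcommand\real{\mathbb R}
\newcommand\re{\operatorname{Re}}
\newcommand\im{\operatorname{Im}}
\newcommand\ip[2]{\langle #1,#2\rangle}
\newcommand\dup{\,\mathrm d}
\newcommand\HH{\mathcal H}

\begin{document}

\title{Exponentially Accurate Eigenvalue Asymptotics For\\
The Biharmonic Operator On A Rectangle}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Each low eigenvalue of a long clamped $h\times1$ rectangle is shown to be the
sum of a convergent power series in $1/h$ and an exponentially small remainder,
whose exact order we determine. The proof starts from the plate with hinged
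ends and sums its resolvent by residues. It also gives the exact order of the
negative part of the groundstate and settles a conjecture of Owen. A second
argument, valid for every $h$, shows that at fixed area the first eigenvalue is
a strictly log-convex function of $\log h$. The square is therefore the unique
minimising rectangle, which proves a conjecture recorded by Buoso and Freitas.
\end{abstract}

\section{Introduction}

The clamped rectangular plate is one of the oldest test cases in the spectral
theory of fourth order operators. On $R_h=[0,h]\times[0,1]$ its modes are the
solutions of
\[
  \Delta^2f=\mu f,\qquad f=\frac{\partial f}{\partial n}=0\text{ on }\partial R_h.
\]
The variables do not separate, and most of what is known about any one
rectangle comes from variational computations, which go back to
Weinstein~\cite{Wein}. Our concern is the dependence of the spectrum on $h$.

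Let $\mu_1(h)\le\mu_2(h)\le\cdots$ be the eigenvalues of the form
$Q(f)=\int|\Delta f|^2$ on $W^{2,2}_0(R_h)$. Let $c=c_1<c_2<\cdots$ be the
positive roots of $\cosh c\cos c=1$, so that the $c_j^4$ are the eigenvalues of
the clamped beam $[0,1]$. Write $g$ for the positive normalised groundstate of
the beam, and put $b=\|g'\|_2^2$ and $d=b/c^2$. Owen~\cite{Owen} proved that
\begin{equation}\label{eqn:owen}
  \mu_1(h)=c^4+2b\pi^2h^{-2}+O(h^{-3})
\end{equation}
as $h\to\infty$. His lower and upper bounds have different coefficients of
$h^{-3}$, approximately $175.4$ and $195.8$. Bakharev and
Nazarov~\cite{BakhNaza} later studied the asymptotics of the eigenvalues and
eigenfunctions of long clamped plates, obtaining the leading terms for the
rectangle from a second order Dirichlet problem. For the Laplacian on domains
with long cylindrical parts, Grieser and Jerison~\cite{GrieJeri} found complete
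expansions involving an effective length. Grieser~\cite{Grie} showed that such
expansions converge and are accurate to $O(e^{-\epsilon h})$ for some
$\epsilon>0$, and remarked that his method should extend to higher order
operators.

We prove that for each $n$ there is a power series $F_n$, with positive radius
of convergence, such that
\begin{equation}\label{eqn:main}
  \mu_n(h)=F_n(1/h)-(-1)^nBn^2h^{-3}e^{-\gamma h}\bigl(1+O(h^{-1})\bigr)
\end{equation}
as $h\to\infty$. Here $B$ is a strictly positive constant, and
$\gamma\approx5.067$ is the only solution with $25<\gamma^2<26$ of
\begin{equation}\label{eqn:gamma}
  \sqrt{\gamma^2+c^2}\,\tan\tfrac12\sqrt{\gamma^2+c^2}
  =\sqrt{\gamma^2-c^2}\,\tan\tfrac12\sqrt{\gamma^2-c^2}.
\end{equation}
See theorem~\ref{thm:main}. Because $B\ne0$, no power series can approximate
$\mu_n$ with a remainder of smaller order. The first few terms are
\begin{equation}\label{eqn:terms}
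  \mu_n(h)=c^4+\frac{2bn^2\pi^2}{(h-2\ell)^2}
  +\Bigl(\tfrac12(1-d^2)\sqrt{1+b}-d^2\Bigr)\frac{n^4\pi^4}{h^4}+O(h^{-5}),
\end{equation}
where the end correction $\ell$ is defined by formula~\eqref{eqn:tau} and
satisfies $0.200<\ell<0.201$. The coefficient of $h^{-3}$
in~\eqref{eqn:owen} is thus $8b\pi^2\ell$, which lies between $194.2$ and
$195.3$. Neither of Owen's bounds attains it. We know of no earlier
determination of this coefficient or of the exponential term.

As in Weinstein's method, we first hinge the two short sides, which makes the
variables separate, and then restore the missing boundary condition as a
constraint. The constraint is an infinite sum of one dimensional resolvents.
Evaluating the sum by residues turns the eigenvalue problem into a single
scalar equation. The sharp remainder comes from locating the complex poles of
the resolvent and showing that the first of them does contribute.

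Formula~\eqref{eqn:main} says nothing about rectangles close to the square.
For these the outstanding question has been whether the square has the least
first eigenvalue among rectangles of given area. Buoso and
Freitas~\cite{BuosFrei} used Owen's lower bound to show that a minimiser has
side ratio at most $1.066459$. They recorded the conjecture that it is the
square, and observed that convexity would give a more complete result. In
theorem~\ref{thm:convex} we prove that $h^2\mu_1(h)$ is a strictly log-convex
function of $\log h$ on the whole line. The conjecture follows, in the form
\[
  h^2\mu_1(h)\ge\mu_1(1)+421(h-h^{-1})^2\qquad\text{for all }h>0.
\]

The groundstate $f_1$ changes sign near the corners~\cite{Coff,KKM}. Owen
showed that its negative part satisfies $\|f_1^-\|_2/\|f_1\|_2=O(h^{-1/2})$,
and he conjectured an asymptotic formula for $\|f_1\|_2/\|f_1\|_\infty$. In
theorem~\ref{thm:ground} we prove that formula and show that the exact order of
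the first ratio is $h^{-3/2}$.

We have not found closed forms for $\ell$ and $B$, and we do not evaluate the
constants in the $O$ terms. The only numerical work needed is the evaluation of
elementary functions of $c_1$, $c_2$ and $c_3$, starting from
\[
  c^4=500.563\ldots,\quad c_2^4=3803.5\ldots,\quad c_3^2=120.903\ldots,\quad
  b=12.302618\ldots.
\]

\section{The Cross-Sectional Operator}

We write $\|\cdot\|$ for the $L^2$ norm, $\ip uv=\int uv$ without complex
conjugation, and $(v\otimes v)\xi=\ip\xi vv$. The letter $C$ denotes positive
constants which may change from line to line.

Let $\HH$ consist of the functions in $L^2(0,1)$ which are symmetric about
$1/2$, and let $V=\HH\cap W_0^{2,2}(0,1)$. The clamped beam operator $A$ in
$\HH$ has form domain $V$ and eigenvalues $c_1^4,c_3^4,c_5^4,\ldots$. For
complex $z$ let
\[
  L(z)=\Bigl(\frac{\mathrm d^2}{\mathrm dy^2}-z\Bigr)^2:V\to V^*,\qquad
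  L(z)[v]=\|v''\|^2+2z\|v'\|^2+z^2\|v\|^2.
\]
Each $L(z)-\mu$ is a compact perturbation of $A:V\to V^*$, so it is invertible
whenever it is injective. The inequality $\|v'\|^2\le\|v\|\,\|v''\|$ gives
\begin{equation}\label{eqn:compare}
  A+z^2\le L(z)\le2(A+z^2)\qquad(z\ge0).
\end{equation}
For $z\ge0$ let $\Lambda(z)$ be the lowest eigenvalue of $L(z)$ in $\HH$. It is
a strictly increasing function, with $\Lambda(0)=c^4$.

We separate the direction of $g$ from $V_0=\{v\in V:\ip vg=0\}$, on which
$\|v''\|\ge c_3^2\|v\|\ge120\|v\|$. The function $r=g''+bg$ is orthogonal to
$g$, has $\|r\|^2=c^4-b^2<350$, and satisfies
\begin{equation}\label{eqn:Lg}
  (L(z)-\mu)g=(c^4-\mu+2bz+z^2)g-2zr.
\end{equation}
Let $T=T(z,\mu)$ be the restriction of the form $L(z)-\mu$ to $V_0$. If
$z=z_1+iz_2$, $|z|\le50$ and $|\mu-c^4|\le1$, then
\begin{equation}\label{eqn:T}
  \re T[v]\ge(\|v''\|-|z_1|\,\|v\|)^2-(z_2^2+\re\mu)\|v\|^2\ge4398\|v\|^2,
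\end{equation}
because $(120-|z_1|)^2-z_2^2\ge70^2$. So $T$ is invertible, and we extend
$T^{-1}$ by $T^{-1}g=0$. Put
\[
  m=\ip{T^{-1}r}r,\qquad \psi=g+2zT^{-1}r,\qquad D=c^4-\mu+2bz+z^2-4z^2m.
\]
These are analytic functions of $(z,\mu)$, real for real arguments, and
$|m|<0.08$. By~\eqref{eqn:Lg} we have $(L(z)-\mu)\psi=Dg$. Hence $L(z)-\mu$ is
invertible exactly when $D\ne0$, and then
\begin{equation}\label{eqn:schur}
  (L(z)-\mu)^{-1}=T^{-1}+D^{-1}\psi\otimes\psi.
\end{equation}
Let $m_0=m(0,c^4)$, and let $\Sigma$ be the strip $|\im k|\le5.4$.

\begin{theorem}\label{thm:section}
\leavevmode
\begin{enumerate}
\item The function $\Lambda$ is analytic at $0$, with
  $\Lambda(z)=c^4+2bz+(1-4m_0)z^2+O(z^3)$ and
  \begin{equation}\label{eqn:m0}
    1-4m_0=\tfrac12(1-d^2)\sqrt{1+b}-d^2.
  \end{equation}
  In particular $0.00753<m_0<0.00754$.
\item Equation~\eqref{eqn:gamma} has exactly one solution $\gamma>0$ with
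  $25<\gamma^2<26$. For small complex $\kappa$ the inverse
  \[ G(k)=\bigl(L(k^2)-\Lambda(\kappa^2)\bigr)^{-1} \]
  exists at all $k\in\Sigma$ except $\pm\kappa$ and $\pm i\gamma_\kappa$, where
  $\gamma_0=\gamma$. As a function of $k^2$ it has simple poles at $\kappa^2$
  and $-\gamma_\kappa^2$, with residues
  \[ P_\kappa=\frac{\phi_\kappa\otimes\phi_\kappa}{\Lambda'(\kappa^2)}
     \qquad\text{and}\qquad-S_\kappa. \]
  Here $\gamma_\kappa$, $\phi_\kappa$ and $S_\kappa$ are analytic in
  $\kappa^2$, and for real $\kappa$ the function $\phi_\kappa$ is the positive
  normalised groundstate of $L(\kappa^2)$.
\item $S_0$ is a positive multiple of $(g+v_*)\otimes(g+v_*)$, where
  $v_*\in V_0$ is real and $\|v_*''\|^2<73$.
\item Let $J_s=(A+s^4)^{-1/2}$. Uniformly for small $\kappa$, and for
  $k\in\Sigma$ at distance at least $0.1$ from $0$ and $\pm i\gamma$,
  \begin{equation}\label{eqn:Gbound}
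    \|J_s^{-1}G(k)J_s^{-1}\|\le C,\qquad s=\re k.
  \end{equation}
\end{enumerate}
\end{theorem}

\begin{proof}[Proof of theorem~\ref{thm:section} \textup{(i)}]
The eigenvalue $c^4$ of $L(0)$ is simple, so $\Lambda$ and its eigenfunction
are analytic near $0$~\cite[chapter VII \S4]{Kato}. The expansion is read off
from $D(z,\Lambda(z))=0$. Formula~\eqref{eqn:m0} is proved in the appendix.
\end{proof}

\begin{proof}[Proof of theorem~\ref{thm:section} \textup{(ii)} and \textup{(iv)}]
First take $\mu=c^4$. On the circle $|z|=50$ we have
$|4z^2m|<800<|z^2+2bz|$. By Rouch\'e's theorem $D(\cdot,c^4)$ has exactly two
zeros in $|z|\le50$, counted with multiplicity. One of them is $0$. For
$\gamma>c$ the symmetric solutions of $L(-\gamma^2)v=c^4v$ are spanned by the
two functions $\cos\bigl(\sqrt{\gamma^2\pm c^2}\,(y-\frac12)\bigr)$, and a
non-zero combination is clamped when~\eqref{eqn:gamma} holds. The difference of
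the two sides of~\eqref{eqn:gamma} is continuous for $25\le\gamma^2\le26$. It
exceeds $0.4$ at $25$ and is less than $-0.2$ at $26$. This locates the second
zero, and shows that both zeros are simple.

Next suppose that $|z|>50$ and $L(z)v=c^4v$ with $\|v\|=1$. Then
\[ z^2+2\|v'\|^2z+(\|v''\|^2-c^4)=0, \]
and the constant term is non-negative. So either $z<-50$, or $z$ is not real
and $\re z=-\|v'\|^2\le-\pi^2$. In both cases $z=k^2$ implies
\[ (\im k)^2=\tfrac12(|z|-\re z)>\tfrac12(50+\pi^2)>5.4^2. \]
Hence the only points of $\Sigma$ at which $L(k^2)-c^4$ is not invertible are
$0$ and $\pm i\gamma$.

Now let $\mu=\Lambda(\kappa^2)$ with $\kappa$ small. If $k\in\Sigma$ and $|s|$
is large then $\re k^2\ge0$ and $\re(k^4-\mu)\ge s^4/2$. Thus
$\re(L(k^2)-\mu)\ge\frac12(A+s^4)$, which gives invertibility
and~\eqref{eqn:Gbound} for such $k$. On the remaining compact set both follow
by continuity from the case $\kappa=0$. The two simple zeros of $D$ depend
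analytically on $\mu$, and the small one is $\kappa^2$.
Formula~\eqref{eqn:schur} shows that the poles are simple, with residues
$\psi\otimes\psi/\partial_zD$. Near $z=\kappa^2$ the singular part of the
resolvent is the spectral projection of $L(z)$ divided by $\Lambda(z)-\mu$,
which gives the stated form of $P_\kappa$. Positivity of $\phi_\kappa$ is part
of~\cite[theorem 1]{Owen}.
\end{proof}

\begin{proof}[Proof of theorem~\ref{thm:section} \textup{(iii)}]
Since $D(z,c^4)$ is negative on $(-\gamma^2,0)$, its derivative at the simple
zero $-\gamma^2$ is negative. So $S_0$ is a positive multiple of
$\psi\otimes\psi$, where $\psi=g+v_*$ and $v_*=-2\gamma^2T^{-1}r$. From $D=0$
we obtain
\[ T[v_*]=4\gamma^4m=\gamma^2(\gamma^2-2b)<36.4. \]
The first inequality in~\eqref{eqn:T} gives
\[ T[v_*]\ge\bigl((94/120)^2-501/120^2\bigr)\|v_*''\|^2\ge\tfrac12\|v_*''\|^2.
   \qedhere \]
\end{proof}

\section{The End Correction}

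Let $\HH_+=\operatorname{Dom}(A^{1/8})$ and let $\HH_-\subset V^*$ be its dual,
with norms $\|\xi\|_\pm=\|A^{\pm1/8}\xi\|$. The spectral theorem gives
\begin{equation}\label{eqn:J}
  \int_\real s^2\|J_s\xi\|^2\dup s=\frac\pi{\sqrt2}\|\xi\|_-^2,\qquad
  \|J_s\xi\|\le C(1+|s|)^{-3/2}\|\xi\|_-.
\end{equation}
By~\eqref{eqn:Gbound}, $|\ip{G(k)\xi}\eta|\le C\|J_s\xi\|\,\|J_s\eta\|$. It
follows that the integral of $k^2G(k)$ times a bounded function, along a
horizontal line in $\Sigma$ which avoids the poles, converges weakly to a
bounded operator from $\HH_-$ to $\HH_+$. Also $k^2\ip{G(k)\xi}\eta\to0$ as
$|s|\to\infty$, so such lines may be moved by Cauchy's theorem.

Let $\Gamma$ be the line $\im k=1$, directed to the right, and define
\[ N_\kappa=\frac1\pi\int_\Gamma k^2G(k)\dup k:\HH_-\to\HH_+. \]
This operator is symmetric and analytic in $\kappa^2$. The substitution
$k\mapsto-\bar k$ shows that it is real when $\kappa$ is real. For $\kappa=0$
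the singularity of $k^2G(k)$ at $0$ is removable, so $\Gamma$ may be replaced
by $\real$. Then~\eqref{eqn:compare} and~\eqref{eqn:J} imply that
\begin{equation}\label{eqn:coercive}
  \ip{N_0\xi}\xi\ge2^{-3/2}\|\xi\|_-^2
\end{equation}
for real $\xi$. Thus $N_\kappa$ is invertible for small $\kappa$, and we may
define an analytic function $\tau$ and a number $\ell$ by
\begin{equation}\label{eqn:tau}
  \tau(\kappa^2)=\frac{\ip{N_\kappa^{-1}\phi_\kappa}{\phi_\kappa}}
  {\Lambda'(\kappa^2)},\qquad
  \ell=\tau(0)=\frac{\ip{\xi_0}g}{2b},\qquad \xi_0=N_0^{-1}g.
\end{equation}

\begin{theorem}\label{thm:ell}
The end correction satisfies $0.200<\ell<0.201$.
\end{theorem}

\begin{proof}
Put $a=\sqrt{2b}=4.96036\ldots$ and take $\mu=c^4$ throughout. For all $z\ge0$
the form $T(z)$ is positive, so~\eqref{eqn:schur} holds for $z>0$. Moreover
$m(z)$ is the least constant such that $\ip rv^2\le m(z)T(z)[v]$ for real
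$v\in V_0$.

We begin with the lower bound. The form $\|v'\|^2-\pi^2\|v\|^2$ is
non-negative, and $\ip rv=-(\ip{g'}{v'}-\pi^2\ip gv)$ on $V_0$. By the
Cauchy--Schwarz inequality, $\ip rv^2\le(b-\pi^2)\|v'\|^2$. Therefore
\[ T(z)[v]\ge T(0)[v]+2z\|v'\|^2\ge
   \Bigl(\frac1{m_0}+\frac{2z}{b-\pi^2}\Bigr)\ip rv^2. \]
Since $2(b-\pi^2)<4.87$ and $1/(4m_0)>12.7^2/4.87$, this gives
\[ 4m(z)\le\frac M{z+\sigma^2},\qquad M=4.87,\quad\sigma=12.7. \]
For real $k$ we have
\[ \frac{Mk^2}{(k^2+a^2)(k^2+\sigma^2)}\le\delta:=\frac M{(a+\sigma)^2}<0.01562. \]
Hence by~\eqref{eqn:schur},
\begin{align*}
  \ip{N_0g}g&=\frac1\pi\int_\real\frac{\mathrm dk}{k^2+a^2-4k^2m(k^2)}\\
  &\le\frac1a+\frac M{\pi(1-\delta)}\int_\real
    \frac{k^2\dup k}{(k^2+a^2)^2(k^2+\sigma^2)}
  =\frac1a\Bigl(1+\frac\delta{2(1-\delta)}\Bigr)<\frac{1.00794}a.
\end{align*}
As $\ip{N_0^{-1}g}g\ip{N_0g}g\ge1$, we obtain $1/\ell<1.00794a<5$.

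For the upper bound, let $w(k)$ be a real $V$-valued function with
$\frac1\pi\int_\real kw(k)\dup k=g$. Write
$I(w)=\frac1\pi\int_\real(L(k^2)-c^4)[w(k)]\dup k$. The Cauchy--Schwarz
inequality gives
\[ \ip{\xi_0}g=\frac1\pi\int_\real\ip{k\xi_0}{w(k)}\dup k
   \le\ip{N_0\xi_0}{\xi_0}^{1/2}I(w)^{1/2}, \]
so that $2b\ell\le I(w)$. Let $v=T(0)^{-1}r$. Then $\ip rv=T(0)[v]=m_0$, and
\[ \|v\|^2\le\frac{m_0}{c_3^4-c^4},\qquad
   \|v'\|^2\le\|v\|\,\|v''\|\le\frac{c_3^2m_0}{c_3^4-c^4}. \]
Let $\eta(x)=x^2e^{-10x}$ and $\hat\eta(k)=\int_0^\infty\eta(x)\sin kx\dup x$.
Since $\frac1\pi\int_\real k\hat\eta\dup k=\eta'(0)=0$, we may take
\[ w(k)=\frac a{k(k^2+a^2)}\,g+t\hat\eta(k)v,\qquad t>0. \]
The integrals over $(0,\infty)$ of $\eta^2$, $\eta'^2$ and $\eta''^2$ are
$7.5\times10^{-6}$, $2.5\times10^{-4}$ and $0.075$. By~\eqref{eqn:Lg} and
Parseval's formula,
\begin{align*}
  I(w)&=a-4atm_0\int_0^\infty e^{-ax}\eta\dup x
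   +t^2\int_0^\infty\bigl(m_0\eta^2+2\|v'\|^2\eta'^2+\|v\|^2\eta''^2\bigr)\dup x\\
  &\le a-\frac{8atm_0}{(a+10)^3}
   +t^2m_0\Bigl(7.5\times10^{-6}+\frac{5\times10^{-4}c_3^2+0.075}{c_3^4-c^4}\Bigr)\\
  &\le a-m_0(0.01185\,t-1.71\times10^{-5}\,t^2).
\end{align*}
The choice $t=350$ gives $\ell<(a-2m_0)/a^2<0.201$.
\end{proof}

The next lemma is the reason why the remainder in~\eqref{eqn:main} is sharp.

\begin{lemma}\label{thm:B}
The constant $B:=8\pi^2\gamma\ip{S_0\xi_0}{\xi_0}$ is strictly positive.
\end{lemma}

\begin{proof}
By theorem~\ref{thm:section} (iii) it is enough to show that
$\ip{N_0^{-1}g}{g+v_*}\ne0$. Using~\eqref{eqn:coercive} and
theorem~\ref{thm:ell},
\[ \ip{N_0^{-1}v_*}{v_*}\le2^{3/2}\|v_*\|_+^2\le2^{3/2}c_3^{-3}\|v_*''\|^2
   <1<2b\ell=\ip{N_0^{-1}g}g. \]
The Cauchy--Schwarz inequality now gives
$|\ip{N_0^{-1}g}{v_*}|<\ip{N_0^{-1}g}g$.
\end{proof}

\section{Asymptotic Estimates}

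Fix $\kappa_0>0$ so small that the preceding results hold for
$|\kappa|\le\kappa_0$, that $\Lambda(\kappa_0^2)<c_2^4$, and that
$5<\gamma_\kappa<5.2$ and $\tau(\kappa^2)>0$ for $0\le\kappa\le\kappa_0$. Put
$k_j=j\pi/h$. Every $f\in W_0^{2,2}(R_h)$ has an expansion
$f=\sum_{j\ge1}\sin(k_jx)v_j(y)$ with $v_j\in W^{2,2}_0(0,1)$, and
\begin{equation}\label{eqn:sine}
  \|f\|^2=\frac h2\sum_j\|v_j\|^2,\qquad Q(f)=\frac h2\sum_jL(k_j^2)[v_j].
\end{equation}

\begin{lemma}\label{thm:lower}
If $k_n\le\kappa_0$ then $\mu_n(h)\ge\Lambda(k_n^2)$.
\end{lemma}

\begin{proof}
For $z\ge0$ the form $L(z)$ is bounded below by $c_2^4$ on antisymmetric
functions, and also on symmetric functions orthogonal to its groundstate.
Impose the $n-1$ conditions $\ip{v_j}{\phi_{k_j}}=0$ for $j<n$. Then
$L(k_j^2)[v_j]\ge\Lambda(k_n^2)\|v_j\|^2$ for every $j$, and the max-min
principle applies.
\end{proof}

Given $n$, write $\epsilon=(-1)^n$. For $0\le\kappa\le\kappa_0$ define
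\[ K(k)=\frac{1+\epsilon e^{ikh}}{1-\epsilon e^{ikh}},\qquad
   N_{\kappa,h}=\frac1\pi\int_\Gamma k^2G(k)K(k)\dup k. \]
The operator $N_{\kappa,h}$ is real and symmetric. The residue of $k^2G(k)$ at
$i\gamma_\kappa$ is $-\frac12i\gamma_\kappa S_\kappa$. Moving the integral of
$k^2G(K-1)$ to the line $\im k=5.4$, we find that
\begin{equation}\label{eqn:Nh}
  N_{\kappa,h}=N_\kappa+2\epsilon\gamma_\kappa e^{-\gamma_\kappa h}S_\kappa
  +O(e^{-5.4h})
\end{equation}
in operator norm, uniformly in $\kappa$. For large $h$ we may therefore define
\[ \tau_h(\kappa^2)=\frac{\ip{N_{\kappa,h}^{-1}\phi_\kappa}{\phi_\kappa}}
   {\Lambda'(\kappa^2)}. \]
This function is continuous and positive. With
$\xi_\kappa=N_\kappa^{-1}\phi_\kappa$ it satisfies
\begin{equation}\label{eqn:tauh}
  \tau_h(\kappa^2)=\tau(\kappa^2)-\epsilon\,
  \frac{2\gamma_\kappa\ip{S_\kappa\xi_\kappa}{\xi_\kappa}}{\Lambda'(\kappa^2)}
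  \,e^{-\gamma_\kappa h}+O(e^{-5.4h}).
\end{equation}

\begin{lemma}\label{thm:exact}
There is an $h_0$ with the following property. If $h\ge h_0$ and
$k_{n+1}\le\kappa_0$, then $\mu_n(h)$ is simple and equals $\Lambda(\kappa^2)$,
where $\kappa\in(k_n,k_{n+1})$ solves
\begin{equation}\label{eqn:exact}
  \kappa h=n\pi+2\arctan\bigl(\kappa\tau_h(\kappa^2)\bigr).
\end{equation}
\end{lemma}

\begin{proof}
Equation~\eqref{eqn:exact} has a solution $\kappa\in(k_n,k_{n+1})$ by the
intermediate value theorem. Put $\mu=\Lambda(\kappa^2)$,
$\vartheta=(\kappa h-n\pi)/2$ and $\xi=N_{\kappa,h}^{-1}\phi_\kappa$. Define
\begin{equation}\label{eqn:u}
  u(x,\cdot)=\frac4h\sum_{j\ge1,\ j\equiv n\ (2)}k_j\sin(k_jx)\,G(k_j)\xi.
\end{equation}
By~\eqref{eqn:compare} and~\eqref{eqn:Gbound},
$L(k_j^2)[k_jG(k_j)\xi]\le Ck_j^2\|J_{k_j}\xi\|^2$ for large $j$. These numbers
are summable by~\eqref{eqn:J}, since $\|J_s\xi\|$ decreases for $s>0$. So the
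series converges in $W^{2,2}(R_h)$. Its sum is not zero, it vanishes on
$\partial R_h$, and $u_y=0$ on the two long sides. If
$f=\sum\sin(k_jx)v_j$ is smooth, symmetric in $y$ and compactly supported in
the interior of $R_h$, then
\[ \ip{\Delta u}{\Delta f}-\mu\ip uf=2\sum_{j\equiv n}k_j\ip\xi{v_j}
   =\ip\xi{f_x(0,\cdot)+\epsilon f_x(h,\cdot)}=0. \]
Antisymmetric test functions give zero trivially, so $\Delta^2u=\mu u$.

It remains to check the slope on the short sides, which is
\[ u_x(0,\cdot)=\epsilon u_x(h,\cdot)=W\xi,\qquad
   W=\frac2h\sum_{j\in\mathbb Z,\ j\equiv n}k_j^2G(k_j). \]
The function $K$ is odd and has residue $2i/h$ at each $k_j$ in this sum. Also
$K(\kappa)=i\cot\vartheta$, and $k^2G(k)$ has residues
$\pm\frac12\kappa P_\kappa$ at $\pm\kappa$. Integrate $k^2GK$ around the strip
$|\im k|\le1$, using distant vertical sides on which
$\epsilon e^{ih\re k}=-1$. There $|K|\le1$, so these sides do not contribute in
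the limit. The residue theorem gives
\[ -2\pi N_{\kappa,h}=2\pi i\,(iW+i\kappa\cot\vartheta\,P_\kappa), \]
that is, $W=N_{\kappa,h}-\kappa\cot\vartheta\,P_\kappa$. Since
$P_\kappa\xi=\tau_h\phi_\kappa$, equation~\eqref{eqn:exact} implies
\[ W\xi=(1-\kappa\tau_h\cot\vartheta)\phi_\kappa=0. \]
Thus $u\in W_0^{2,2}(R_h)$, and $\mu$ is an eigenvalue.

The same construction produces an eigenvalue in each of the intervals
$(\Lambda(k_j^2),\Lambda(k_{j+1}^2))$ for $1\le j\le n$. By
lemma~\ref{thm:lower} there are at most $n$ eigenvalues below
$\Lambda(k_{n+1}^2)$, counted with multiplicity. Hence these are
$\mu_1,\ldots,\mu_n$, and each is simple.
\end{proof}

\begin{theorem}\label{thm:main}
Let $h$ be sufficiently large and let $(n+1)\pi\le\kappa_0h$. Then the equation
\begin{equation}\label{eqn:quant}
  \kappa h=n\pi+2\arctan\bigl(\kappa\tau(\kappa^2)\bigr)
\end{equation}
has a unique solution $\kappa_n\in(0,\kappa_0)$, and
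\[ |\mu_n(h)-\Lambda(\kappa_n^2)|\le Ce^{-5h} \]
with $C$ independent of $n$ and $h$. For fixed $n$ we have
$\Lambda(\kappa_n^2)=F_n(1/h)$, where $F_n$ is analytic at $0$, and
\[ \mu_n(h)=F_n(1/h)-(-1)^nBn^2h^{-3}e^{-\gamma h}\bigl(1+O(h^{-1})\bigr) \]
as $h\to\infty$, where $B>0$ is the constant of lemma~\ref{thm:B}.
\end{theorem}

\begin{proof}
The function $\Theta(\kappa)=\kappa h-2\arctan(\kappa\tau(\kappa^2))$ has
derivative $h+O(1)$ on $[0,\kappa_0]$, and
$\Theta(k_n)<n\pi<\Theta(k_{n+1})$. This gives existence and uniqueness of
$\kappa_n$. Let $\kappa$ be as in lemma~\ref{thm:exact}.
Subtracting~\eqref{eqn:quant} from~\eqref{eqn:exact} and using the mean value
theorem,
\begin{equation}\label{eqn:diff}
  (h+O(1))(\kappa-\kappa_n)
  =\frac{2\kappa\bigl(\tau_h(\kappa^2)-\tau(\kappa^2)\bigr)}{1+O(\kappa^2)},
\end{equation}
where the denominator is at least $1$. The uniform estimate now follows
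from~\eqref{eqn:tauh}.

Fix $n$. Then $\kappa$ and $\kappa_n$ both equal $n\pi h^{-1}(1+O(h^{-1}))$, so
$\gamma_\kappa h=\gamma h+O(h^{-1})$. By~\eqref{eqn:tauh}, and because $B\ne0$,
\[ \tau_h(\kappa^2)-\tau(\kappa^2)
   =-\frac{\epsilon B}{8b\pi^2}\,e^{-\gamma h}\bigl(1+O(h^{-1})\bigr). \]
Together with~\eqref{eqn:diff} this gives
\begin{align*}
  \mu_n(h)-\Lambda(\kappa_n^2)
  &=4b\kappa(\kappa-\kappa_n)\bigl(1+O(h^{-1})\bigr)\\
  &=-\epsilon Bn^2h^{-3}e^{-\gamma h}\bigl(1+O(h^{-1})\bigr).
\end{align*}
Finally, with $t=1/h$ equation~\eqref{eqn:quant} reads
$\kappa=t\bigl(n\pi+2\arctan(\kappa\tau(\kappa^2))\bigr)$. By the implicit
function theorem $\kappa_n$ is analytic in $t$ at $0$, and hence so is
$\Lambda(\kappa_n^2)$.
\end{proof}

\begin{corollary}
Formula~\eqref{eqn:terms} holds for each $n$. In particular
\[ \mu_1(h)=c^4+2b\pi^2h^{-2}+8b\pi^2\ell h^{-3}
   +\bigl(24b\pi^2\ell^2+(1-4m_0)\pi^4\bigr)h^{-4}+O(h^{-5}). \]
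\end{corollary}

\begin{proof}
Equation~\eqref{eqn:quant} gives $\kappa_n(h-2\ell)=n\pi+O(h^{-3})$. Substitute
this into the expansion of theorem~\ref{thm:section} (i).
\end{proof}

\section{The Groundstate}

In this section $n=1$, and $\kappa$, $\vartheta$, $\xi$ and $u$ are as in the
proof of lemma~\ref{thm:exact}. The limiting shape of the groundstate near one
end is the function
\[ U(x,\cdot)=(x-\ell)g+\frac i\pi\int_\Gamma ke^{ikx}
   (L(k^2)-c^4)^{-1}\xi_0\dup k \]
on the half-strip $[0,\infty)\times[0,1]$. The proof below shows that the
integral is $O(e^{-x})$, which explains the name given to $\ell$.

We use the following theorem of Coffman~\cite{Coff}; see also Kozlov,
Kondrat'ev and Maz'ya~\cite{KKM}. If $\lambda>0$, then a non-zero real
$W^{2,2}$ solution of $\Delta^2U=\lambda U$ in a quarter disc, clamped on the
two straight sides, takes both signs in every neighbourhood of the vertex. It
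is needed only to show that the limit in~\eqref{eqn:neg} is not zero.

\begin{theorem}\label{thm:ground}
Let $f_1$ be the groundstate, chosen positive at the centre of $R_h$. As
$h\to\infty$,
\begin{equation}\label{eqn:ratio}
  \frac{\|f_1\|_2}{\|f_1\|_\infty}=\frac{h^{1/2}}{\sqrt2\,g(1/2)}+O(h^{-1/2}),
\end{equation}
and for $1\le p\le\infty$,
\begin{equation}\label{eqn:neg}
  h^{3/2}\,\frac{\|f_1^-\|_p}{\|f_1\|_2}\longrightarrow
  2^{1/2+1/p}\pi\|U^-\|_p\in(0,\infty).
\end{equation}
\end{theorem}

\begin{proof}
On $\Gamma$, and for large $|\re k|$ in $\Sigma$, we have $G(k)\xi=J_sv$ with
$\|v\|\le C(1+|s|)^{-3/2}$, by~\eqref{eqn:Gbound} and~\eqref{eqn:J}. Since
\[ \|J_sv\|_\infty^2\le\|(J_sv)'\|^2\le\|J_sv\|\,\|(J_sv)''\|
   \le C(1+|s|)^{-2}\|v\|^2, \]
it follows that
\begin{equation}\label{eqn:sup}
  \|kG(k)\xi\|_\infty\le C(1+|s|)^{-3/2}
\end{equation}
uniformly for large $h$. For $0\le x\le h$ the even function
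\[ K_x(k)=\frac{\cos k(x-h/2)}{\cos(kh/2)}
   =\frac{e^{ikx}+e^{ik(h-x)}}{1+e^{ikh}} \]
has residue $-\frac2h\sin k_jx$ at $k_j$ for odd $j$. Integrating
$kK_x(k)G(k)\xi$ around the strip $|\im k|\le1$ as before, and
using~\eqref{eqn:u}, we obtain
\[ -u=-K_x(\kappa)P_\kappa\xi+w_h,\qquad
   w_h=\frac i\pi\int_\Gamma kK_x(k)G(k)\xi\dup k. \]
Now $K_x(\kappa)=-\sin(\kappa x-\vartheta)/\sin\vartheta$ and
$P_\kappa\xi=\kappa^{-1}\tan\vartheta\,\phi_\kappa$. So the groundstate
$U_h=-u$ satisfies
\begin{equation}\label{eqn:Uh}
  U_h=\frac{\sin(\kappa x-\vartheta)}{\kappa\cos\vartheta}\,\phi_\kappa(y)+w_h,
  \qquad|w_h|\le C(e^{-x}+e^{x-h}).
\end{equation}
Here $\kappa=\pi/h+O(h^{-2})$, $\vartheta/\kappa\to\ell$ and
$\|\phi_\kappa-g\|_\infty=O(h^{-2})$. Therefore
\[ \|\kappa\cos\vartheta\,U_h\|_2^2=\frac h2+O(1),\qquad
   \|\kappa\cos\vartheta\,U_h\|_\infty=\|g\|_\infty+O(h^{-1}). \]
The maximum of $g$ is $g(1/2)$, which proves~\eqref{eqn:ratio}.

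By~\eqref{eqn:Nh}, $\xi\to\xi_0$ in $\HH_-$. Then~\eqref{eqn:sup} and dominated
convergence show that $U_h\to U$ uniformly on bounded subsets of the
half-strip. The function $U_h$ is symmetric about $x=h/2$, and the first term
in~\eqref{eqn:Uh} is non-negative for $1\le x\le h/2$. Hence $U_h^-\le Ce^{-x}$
for $0\le x\le h/2$, and so $\|U_h^-\|_p\to2^{1/p}\|U^-\|_p<\infty$. This gives
the limit in~\eqref{eqn:neg}.

Caccioppoli's inequality bounds $U_h$ in $W^{2,2}$ on bounded subsets of the
half-strip. So $U$ is a clamped solution of $\Delta^2U=c^4U$ which is locally
$W^{2,2}$ up to the boundary. It is real analytic in the interior and equals
$(x-\ell)g+O(e^{-x})$, so it does not vanish identically near a corner.
Coffman's theorem shows that $U^-\ne0$.
\end{proof}

\begin{note}
Formula~\eqref{eqn:ratio} is the conjecture stated in the final note
of~\cite{Owen}, where the constant $1/(\sqrt2\,g(1/2))\approx0.4452$ is written
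out in terms of $c$. The theorem also shows that
$\|f_1^-\|_\infty/\|f_1\|_\infty$ has exact order $h^{-1}$. The conditional
estimate for this ratio in~\cite{Owen} was the constant $0.121$.
\end{note}

\section{Rectangles of Every Length}

Put $e^t=h^2$ and $E(t)=h^2\mu_1(h)$. This is the first eigenvalue of the
rectangle of unit area with side ratio $h$, so $E$ is an even function.

\begin{theorem}\label{thm:convex}
The eigenvalue $\mu_1(h)$ is simple for every $h>0$, and $E$ is real analytic.
For all real $t$,
\begin{equation}\label{eqn:convex}
  -158\le E''(t)-2c^4\cosh t\le108\qquad\text{and}\qquad(\log E)''(t)>0.
\end{equation}
\end{theorem}

\begin{proof}
After rescaling, $E(t)$ is the lowest eigenvalue of the form
\[ q[u]=e^{-t}\|u_{xx}\|^2+e^t\|u_{yy}\|^2+2\|u_{xy}\|^2 \]
on $W_0^{2,2}$ of the unit square. We work with real functions. Each of the
forms
\[ \alpha_1[u]=\|u_{xx}\|^2-c^4\|u\|^2,\qquad
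   \alpha_2[u]=\|u_{yy}\|^2-c^4\|u\|^2,\qquad
   \beta[u]=2\|u_{xy}\|^2-2\pi^4\|u\|^2 \]
is non-negative. (These three inequalities give the explicit lower bound
of~\cite{BuosFrei}.) Let
\[ \alpha=e^{-t}\alpha_1+e^t\alpha_2,\qquad
   p=\alpha+\beta=q-(2c^4\cosh t+2\pi^4)\|\cdot\|^2, \]
and let $p_1\le p_2$ be the two lowest eigenvalues of $p$. The test function
$g(x)g(y)$ is annihilated by $\alpha$. On the other hand
$\beta[u]\ge6\pi^4\|u\|^2$ when $u$ is orthogonal to $\sin\pi x\sin\pi y$, as
one sees from the double sine series. Therefore
\begin{equation}\label{eqn:gap}
  p_1\le2b^2-2\pi^4<108,\qquad p_2\ge6\pi^4>584
\end{equation}
for every $t$. So the lowest eigenvalue is simple, and it is analytic in $t$
together with its normalised eigenfunction $u$~\cite[chapter VII \S4]{Kato}.

Denote $t$-derivatives of $u$ and $q$ by dots, and put
\[ X=e^{-t}\|u_{xx}\|^2,\quad Y=e^t\|u_{yy}\|^2,\quad Z=2\|u_{xy}\|^2,\quad
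   \rho=\alpha[u]\le p_1. \]
We have $\ip u{\dot u}=0$. Differentiating the eigenvalue equation gives
\[ E=X+Y+Z,\qquad E'=Y-X,\qquad E''=X+Y-2\Pi, \]
where
\[ \Pi=q[\dot u]-E\|\dot u\|^2=-\dot q(u,\dot u)
   =e^{-t}\alpha_1(u,\dot u)-e^t\alpha_2(u,\dot u). \]
The last equality holds because the multiples of $\ip u{\dot u}$ vanish. The
Cauchy--Schwarz inequality for $\alpha_1$ and $\alpha_2$ gives
$\Pi^2\le\rho\,\alpha[\dot u]\le\rho\,p[\dot u]$. Also, by~\eqref{eqn:gap},
\[ \Pi=p[\dot u]-p_1\|\dot u\|^2\ge\Bigl(1-\frac{p_1}{p_2}\Bigr)p[\dot u]
   \ge\frac{476}{584}\,p[\dot u]. \]
Hence
\begin{equation}\label{eqn:Pi}
  0\le\Pi\le1.227\rho.
\end{equation}
Since $E''-2c^4\cosh t=\rho-2\Pi$ and $0\le\rho<108$, the first assertion
of~\eqref{eqn:convex} follows.

For the second, note that $Z=2\ip{u_{xx}}{u_{yy}}$, so $Z^2\le4XY$. Thus
\[ EE''-E'^2=4XY+Z(X+Y)-2\Pi E\ge E(Z-2\Pi). \]
We claim that $Z>216$. Granting this, $\rho+Z=p_1+2\pi^4\le2b^2<302.8$ gives
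$\rho<86.8$. Then $2\Pi<214$ by~\eqref{eqn:Pi}, which completes the proof.

To prove the claim, let $w\in W_0^{2,2}(0,1)$. Write $w=\lambda g+v$ with
$\ip vg=0$, and put
\[ \omega=\|w''\|^2-c^4\|w\|^2=\|v''\|^2-c^4\|v\|^2. \]
Then $\omega\ge(c_2^4-c^4)\|v\|^2\ge3300\|v\|^2$. Also $\ip rv^2\le m_0\omega$,
since only the symmetric part of $v$ pairs with $r$. So
\[ \|w'\|^2=b\lambda^2-2\lambda\ip rv+\|v'\|^2
   \ge b\|w\|^2-2\|w\|\sqrt{m_0\omega}-\frac{b-\pi^2}{3300}\,\omega. \]
As $e^{-t}+e^t\ge2$ and $\rho<108$, one of $\alpha_1[u]$ and $\alpha_2[u]$ is
less than $54$. By symmetry suppose it is the second. Apply the last inequality
to $w=u(x,\cdot)$ and integrate over $x$ to obtain
\[ \|u_y\|^2\ge b-2\sqrt{54m_0}-\frac{54(b-\pi^2)}{3300}>10.98. \]
Poincar\'e's inequality in $x$ now gives $Z\ge2\pi^2\|u_y\|^2>216$.
\end{proof}

\begin{corollary}
Among rectangles of given area, the first eigenvalue is a strictly increasing
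function of the ratio of the longer side to the shorter. The square is the
unique minimiser. For all $h>0$,
\[ -316\log^2h\le h^2\mu_1(h)-\mu_1(1)-c^4(h-h^{-1})^2\le216\log^2h, \]
and consequently $h^2\mu_1(h)\ge\mu_1(1)+421(h-h^{-1})^2$.
\end{corollary}

\begin{proof}
The function $E$ is even and strictly convex. Integrate the first assertion
of~\eqref{eqn:convex} twice from $0$, and use
$4\log^2h=t^2\le2(\cosh t-1)=(h-h^{-1})^2$.
\end{proof}

\section{Appendix}

\begin{proof}[Proof of formula~\eqref{eqn:m0}]
For small real $z$ write $\Lambda(z)=\omega(z)^2$ with $\omega>0$. The
eigenfunction is a combination of the two functions
$\cosh\bigl(\sqrt{z\pm\omega}\,(y-\frac12)\bigr)$. The boundary conditions say
that
\[ \Phi(z+\omega)=\Phi(z-\omega)=:\theta(z),\qquad
   \Phi(w)=\sqrt w\tanh\tfrac12\sqrt w. \]
This is the symmetric case of the transcendental equation
in~\cite[theorem 1]{Owen}. The function $\Phi$ satisfies
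$4w\Phi'=w-(\Phi^2-2\Phi)$. Putting $\Omega=\theta^2-2\theta$ and
differentiating, we obtain
\begin{equation}\label{eqn:theta}
  4\theta'=\Bigl(1-\frac\Omega{z+\omega}\Bigr)(1+\omega')
  =\Bigl(1-\frac\Omega{z-\omega}\Bigr)(1-\omega').
\end{equation}
Solving the second equality for $\omega'$ gives
\[ \Lambda'=2\omega\omega'=\frac{2\Omega\Lambda}{\Lambda-z^2+z\Omega}
   =2\Omega\Bigl(1-\frac{z\Omega}\Lambda+O(z^2)\Bigr). \]
Since $\Lambda'(0)=2b$, it follows that $\Omega(0)=b$ and $\omega'(0)=d$. As
$\theta(0)=c\tanh(c/2)>1$, we have $\theta(0)=1+\sqrt{1+b}$,
and~\eqref{eqn:theta} gives $4\theta'(0)=1-d^2$. Therefore
\[ 1-4m_0=\tfrac12\Lambda''(0)=\Omega'(0)-\frac{b^2}{c^4}
   =\tfrac12(1-d^2)\sqrt{1+b}-d^2=0.96986\ldots. \qedhere \]
\end{proof}

\end{document}
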